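\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\title{Unitriangular groups and the Burnside process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Burnside process on the unitriangular group $U_n(q)$ is used to sample and count conjugacy classes. In simulations it appears to converge in about a hundred steps. We prove that its mixing time is exponential, at least $q^{n/7-O(\log n)}$, for every $q$. The failure can be invisible in the output, which imitates independent samples from the wrong distribution. The slow starting states include at least $q^{\lfloor n(n+6)/12\rfloor}$ conjugacy classes, the conjectured growth rate of the number of all classes. From the identity, convergence in chi-square distance takes exponential time. For a related pattern group, every starting state is slow in total variation.
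\end{abstract}

\section{Introduction}
Markov chains that change the whole state at every step tend to settle down quickly on a computer and to resist analysis on paper. Trust in them then rests on simulation: the chain is run, its output stops drifting, and it is taken to have converged. This paper treats a chain in current use for which that reasoning fails. Its output can stop drifting after one step when equilibrium is exponentially many steps away.

The results are described first. Earlier work and the tools we need are collected in Section \ref{S2}.

\subsection{The Burnside process}
The Burnside process is a Markov chain for choosing an orbit of a finite group action uniformly at random. When a group $G$ acts on itself by conjugation, a step from $x$ to $y$ has two identical halves:
\begin{itemize}
\item Choose $w$ uniformly among the elements that commute with $x$.
\item Choose $y$ uniformly among the elements that commute with $w$.
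\end{itemize}
Write $P$ for the transition matrix of a half step and $K=P^2$ for a full step. Both are reversible with respect to
\[
\pi(x)=\frac{|C_G(x)|}{z\,|G|},\qquad z=\text{number of conjugacy classes}.
\]
Each class has mass $1/z$. Distance to stationarity is measured by
\[
\|K_x^l-\pi\|=\frac12\sum_y|K^l(x,y)-\pi(y)|,\qquad
\chi_x^2(l)=\sum_y\frac{(K^l(x,y)-\pi(y))^2}{\pi(y)}.
\]

Diaconis and Zhong \cite{DZ1} diagonalized the Burnside process on the orbits of $S_n$ on binary strings. They found the exact rate of convergence from a constant string and asked for which actions the process is efficient. In \cite{DZ2} they turned it into an algorithm for counting orbits. Their main application is the case studied here:
\begin{itemize}
\item $G=U_n(q)$, the $n\times n$ upper triangular matrices over $\F$ with ones on the diagonal, acting on itself by conjugation.
\end{itemize}
The classes of this group have no known description, but each step of the chain is simple linear algebra. Finding useful rates of convergence is posed as an important problem in \cite[Section 5]{DZ2}. The survey in \cite[Section 2.4]{DLR} reports empirical convergence within $100$ steps and notes that no rate has been proved.

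Our first result shows that there is no polynomial rate. Let $b$ be the integer nearest to $2n/7$. Let $N$ be the normal subgroup of matrices
\[
\begin{pmatrix} I_b&*&*\\ 0&I_{n-2b}&*\\ 0&0&I_b\end{pmatrix}.
\]

\begin{theorem}\label{T1}
Let $n\ge 21$, let $q$ be any prime power, and put $\eta=10n^2q^{3-n/7}$. For the Burnside process on $U_n(q)$ and all $l\geq 1$:
\begin{enumerate}
\item[(a)] $\max_x\|K_x^l-\pi\|\ge 1-(l+1)\eta$.
\item[(b)] The spectral gap of $K$ is at most $3\eta$.
\item[(c)] If $x_0$ is uniform on $N$, the law of the trajectory $(x_0,\dots,x_l)$ is within total variation distance $l\eta$ of that of $l+1$ independent uniform elements of $N$. The uniform distribution on $N$ is at distance at least $1-\eta$ from $\pi$.
\end{enumerate}
\end{theorem}

By (c), for $l$ much smaller than $1/\eta$, the run passes every convergence diagnostic that independent samples from $N$ would pass. Yet it is confined to a negligible fraction of the classes.

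\subsection{Other starting states}
One may hope that the subgroup $N$ is an isolated accident. It belongs to a large family of traps, and the other members of the family give the next two theorems. Put
\[
\nu(n)=\Big\lfloor \frac{n(n+6)}{12}\Big\rfloor .
\]

\begin{theorem}\label{T2}
For every $\eps>0$ there are $c>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and all $q$. There are at least
\[
(1-\eps)\,\frac{n}{\gcd(n,6)}\;q^{\nu(n)}
\]
conjugacy classes of $U_n(q)$ whose elements $x$ satisfy $\|K_x^l-\pi\|\ge 1-\eps$ for all $l\le q^{cn}$.
\end{theorem}

Lim \cite{Lim} gives the lower bound $z\ge \frac{n}{\gcd(n,6)}(q-1)^{\nu(n)}$ for $n\neq 7$ and conjectures that it is asymptotically sharp. Theorem \ref{T2} does not depend on this. If the bound is sharp as $q\to\infty$, then for large $n$ and then large $q$, all but a fraction $2\eps$ of the classes are exponentially slow starting states.

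The computations in \cite{DZ2} start at the identity $I$, where $\chi_I^2(0)=z-1$. On the logarithmic scale, this distance barely moves for an exponentially long time.

\begin{theorem}\label{T3}
For every $\eps>0$ there are $c>0$ and $n_0$ such that, for all $n\ge n_0$, all $q$ and all $1\le l\le q^{cn}$,
\[
\chi_I^2(l)\ge z\,q^{-\eps n^2}\ge q^{(1/12-\eps)n^2}
\qquad\text{and}\qquad
\|K_I^l-\pi\|\ge q^{-\eps n^2}.
\]
\end{theorem}

In particular, for fixed $q$, the time needed to reach total variation distance $\delta$ from the identity is not polynomial in $n$ and $\log(1/\delta)$. We do not determine the time needed from the identity for a fixed accuracy such as $\delta=1/4$.

The sampler of \cite{DZ2} is set up for all pattern groups, the subgroups of $U_n(q)$ defined by forcing chosen entries to vanish. In this class no choice of starting state helps, even at fixed accuracy.

\begin{theorem}\label{T4}
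Let $G\le U_{7m+1}(q)$ be the group of block upper triangular matrices with identity diagonal blocks of sizes $3m+1$, $m$, $3m$. There is an absolute constant $C$ such that the Burnside process on $G$ satisfies, for every $x\in G$ and all $m,l\ge1$ and $q$,
\[
\|K_x^l-\pi\|\ge \frac12-C\,l\,q^{-m}.
\]
\end{theorem}

All these lower bounds come from unions of conjugacy classes, so they also hold for the chain lumped to classes.

Theorem \ref{T1} is proved in Section \ref{S3}. Section \ref{S4} constructs the general family of traps, and Section \ref{S5} deduces Theorems \ref{T2} and \ref{T3}. Section \ref{S6} proves Theorem \ref{T4} and ends with open questions.

\section{Background}\label{S2}
Section \ref{S21} reviews earlier work. Section \ref{S22} recalls how a bottleneck bounds the rate of convergence. Section \ref{S23} sets up block matrices and two counting facts.

\subsection{The Burnside process and conjugacy classes}\label{S21}
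The process is due to Jerrum \cite{J}. Most of the cases that have been analyzed are fast. For words under permutation of coordinates see \cite{D,DZ1,DLR,FP}. Set partitions are treated in \cite{Pag} and Sylow double cosets in \cite{How}. Practical experience with partitions and contingency tables is reported in \cite{DH}.

Two earlier papers are closest to this one. Goldberg and Jerrum \cite{GJ} proved that the process can be exponentially slow. Their permutation groups were built for the purpose, to imitate the Swendsen--Wang dynamics for a Potts model. Rahmani \cite{Rah} analyzed the conjugation action for groups in which every noncentral element has an abelian centralizer. This covers the Heisenberg group $U_3$, but not $U_n$ for $n\geq4$.

The number of classes of $U_n(q)$ has been studied since Higman \cite{Hig}, who proved $z\ge q^{(1+o(1))n^2/12}$. Soffer \cite{Sof} improved Higman's upper bound and conjectured that the lower bound is the truth. Exact values for $n\le16$ are in \cite{PS}.

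There is a geometric way to think about the traps. A half step keeps one member of a commuting pair and moves the other in a linear space. The variety of commuting pairs is reducible \cite{GR}, and such a move can change component only where two components meet. We will in effect exhibit components that meet the others in codimension of order $n$. This picture is only a guide. The proofs are direct counts, which remain valid for $q=2$.

\subsection{Bottlenecks}\label{S22}
The following facts are standard; see \cite[Chapters 7 and 13]{LP}. Let $Q$ be reversible with respect to $\pi$, and let $T$ be a set with $0<\pi(T)<1$. Put
\[
\phi_Q(T)=\sum_{x\in T}\frac{\pi(x)}{\pi(T)}\,Q(x,T^c).
\]

\begin{lemma}\label{Lbottle}
Started from $\pi$ conditioned on $T$, the chain leaves $T$ within $t$ steps with probability at most $t\,\phi_Q(T)$. Its spectral gap is at most $\phi_Q(T)/(1-\pi(T))$.
\end{lemma}
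\begin{proof}
At each step the stationary chain crosses from $T$ to $T^c$ with probability $\pi(T)\phi_Q(T)$. Sum over $t$ steps and divide by $\pi(T)$. For the gap, use the indicator of $T$ as a test function.
\end{proof}

We also use the following consequence of the Cauchy--Schwarz inequality:
\begin{equation}\label{Echi}
\chi_x^2(l)\ge \frac{(K^l(x,T)-\pi(T))^2}{\pi(T)}.
\end{equation}

\subsection{Block shapes and nilpotent matrices}\label{S23}
Let $\fu$ be the space of strictly upper triangular $n\times n$ matrices. We identify $X\in\fu$ with $I+X\in U_n(q)$. The centralizer becomes the linear space
\[
C(X)=\{Y\in\fu:[X,Y]=0\},\qquad [X,Y]=XY-YX.
\]

\paragraph{Shapes}
A \emph{shape} is a sequence $a=(a_1,\dots,a_r)$ of positive integers with sum $n$. Set $a_0=a_{r+1}=0$. Write $\F^n=V_1\oplus\dots\oplus V_r$, where $V_1$ is spanned by the first $a_1$ coordinate vectors, $V_2$ by the next $a_2$, and so on. Put $V_i=0$ for all other $i$.

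For $s\in\mathbb{Z}$, let $\fg_s$ be the space of matrices sending each $V_i$ into $V_{i-s}$. Then $[\fg_s,\fg_t]\subseteq\fg_{s+t}$, and
\[
\fu=\fu_0\oplus\fn,\qquad\text{where}\quad \fu_0=\fu\cap\fg_0,\quad \fn=\fg_1\oplus\fg_2\oplus\cdots.
\]
For $X\in\fn$, write $\bar X$ for its component in $\fg_1$. This consists of blocks $X_i:V_{i+1}\to V_i$, $1\le i<r$. Define
\[
d(a)=\dim\fg_1-\dim\fu_0=\sum_i a_ia_{i+1}-\sum_i\binom{a_i}{2}.
\]
Conjugation preserves $\fn$, and it acts on $\bar X$ through the group $I+\fu_0$. This gives Higman's lower bound
\begin{equation}\label{EHig}
z\ge |\fg_1|/|\fu_0|=q^{d(a)}.
\end{equation}
Suppose $T\subseteq\fn$ and $|C(X)|=|\fg_1|$ for all $X\in T$. Then $\pi$ is constant on $T$, and
\begin{equation}\label{Emass}
\pi(T)=\frac{|T|}{|\fn|}\cdot\frac{q^{d(a)}}{z}.
\end{equation}

For a shape with five parts, consider the sums over residue classes of the index modulo $2$ and modulo $3$:
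\[
s_0=a_2+a_4,\quad s_1=a_1+a_3+a_5;\qquad t_0=a_3,\quad t_1=a_1+a_4,\quad t_2=a_2+a_5.
\]
Call the shape \emph{balanced} if the $s_j$ differ by at most one and the $t_j$ differ by at most one.

\begin{lemma}\label{Lbal}
A balanced shape has $d(a)=\nu(n)$. Hence $z\ge q^{\nu(n)}$ for $n\ge21$.
\end{lemma}
\begin{proof}
Two indices in $\{1,\dots,5\}$ differ modulo both $2$ and $3$ exactly when they are adjacent. They agree modulo both exactly when they are equal. Counting pairs of coordinates by inclusion and exclusion gives
\[
d(a)=\binom n2-\sum_j\binom{s_j}2-\sum_j\binom{t_j}2
=\Big\lfloor\frac{n^2}4\Big\rfloor+\Big\lfloor\frac{n^2}3\Big\rfloor-\binom n2 .
\]
This integer falls short of $n(n+6)/12$ by at most $7/12$, so it equals $\nu(n)$.

There are $6/\gcd(n,6)$ ways to choose balanced values of the $s_j$ and $t_j$. Given such a choice and $a_1=t$, the sequence is
\[
a=(t,\ s_0-t_1+t,\ t_0,\ t_1-t,\ s_1-t_0-t).
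\]
Each entry is within $2$ of the corresponding entry of
\begin{equation}\label{Eline}
\Big(t,\ \frac n6+t,\ \frac n3,\ \frac n3-t,\ \frac n6-t\Big).
\end{equation}
For $n\ge21$ and $t=1$ all entries are positive, so \eqref{EHig} applies.
\end{proof}

\paragraph{Nilpotent matrices}
For a nilpotent $m\times m$ matrix $Z$, put
\[
c_k(Z)=\rank Z^{k-1}-\rank Z^k,\qquad \delta(Z)=\frac12\Big(m^2-\sum_{k\ge1}c_k(Z)^2\Big).
\]
The $c_k$ are nonincreasing and sum to $m$. For nilpotent $Z,Z'$ of any sizes, the classical formula of Frobenius (see \cite[Section 4]{Sof}) is
\begin{equation}\label{EFrob}
\dim\{M:ZM=MZ'\}=\sum_k c_k(Z)c_k(Z').
\end{equation}
The next estimate comes from the column by column construction used by Borodin \cite{Bor}. It also follows from a bound of Yip recorded in \cite[Section 2]{Sof}.

\begin{lemma}\label{Lnil}
The sum of $q^{-\delta(Z)}$ over the strictly upper triangular $m\times m$ matrices of rank $\rho$ is at most $m^\rho$.
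\end{lemma}
\begin{proof}
Enlarge a strictly upper triangular $j\times j$ matrix $Z'$ by a column $w\in\F^j$ and a zero row. The rank of the $k$th power is unchanged exactly when $w\in\im Z'+\ker Z'^{\,k-1}$. This subspace has codimension $c_k(Z')$. For the least such $k$, the number $c_k$ goes up by one, and the other $c_i$ do not change. So at most $q^{j-c_k(Z')}$ columns lead to a given $k$.

Record the indices $k_1,\dots,k_m$ that arise as $Z$ is built. They determine the final values $c_k$. The number of matrices with a given record is at most
\[
q^{\binom m2-\sum_k\binom{c_k}2}=q^{\delta(Z)}.
\]
If $Z$ has rank $\rho$, exactly $\rho$ of the recorded indices exceed $1$, and the $i$th of these is at most $i+1$. There are at most $\binom m\rho\rho!\le m^\rho$ such records.
\end{proof}

We will use $\prod_{i\ge1}(1-q^{-i})>1/4$ without comment.

\section{Proof of Theorem \ref{T1}}\label{S3}
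There are two parts. The first shows that, for suitable shapes, almost every element of $\fn$ has its whole centralizer inside $\fn$. The second shows that, for three blocks, a step from a typical element lands on an almost uniform element.

\subsection{Centralizers stay inside the subgroup}
The following lemma is a counting version of Kac's argument that a generic representation of a quiver has only scalar endomorphisms when its dimension vector is well inside the fundamental region \cite{Kac}. The sum over Jordan types is of the kind used by Hua \cite{Hua}.

\begin{lemma}\label{Lkac}
Let $g\ge1$, and let $a$ be a shape with $a_i\ge g$ and $a_{i-1}+a_{i+1}-a_i\ge g$ for $1\le i\le r$. If $X$ is uniform on $\fn$, then
\[
\PP\big(C(X)\not\subseteq\fn\big)\le 4n^2q^{1-g}.
\]
\end{lemma}
\begin{proof}
We may assume that the right side is less than $1$, so that $nq^{-g/2}\le1/2$. Suppose $Y\in C(X)$ has component $Z$ in $\fu_0$. The component of $[X,Y]$ in $\fg_1$ is $[\bar X,Z]$. So it is enough to bound the expected number of nonzero $Z\in\fu_0$ that commute with $\bar X$.

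Fix $Z$, with diagonal blocks $Z_1,\dots,Z_r$. Write $c_{ik}=c_k(Z_i)$ and $\delta_i=\delta(Z_i)$. The condition $[\bar X,Z]=0$ says that $Z_iX_i=X_iZ_{i+1}$ for each $i$. We have
\[
c_{ik}c_{i+1,k}\le\frac{a_{i+1}}{2a_i}c_{ik}^2+\frac{a_i}{2a_{i+1}}c_{i+1,k}^2 .
\]
By \eqref{EFrob}, the condition on $X_i$ therefore has codimension
\[
a_ia_{i+1}-\sum_kc_{ik}c_{i+1,k}\ge\frac{a_{i+1}}{a_i}\delta_i+\frac{a_i}{a_{i+1}}\delta_{i+1}.
\]
The blocks $X_i$ are independent and uniform, so
\[
\PP([\bar X,Z]=0)\le\prod_i q^{-\delta_i(a_{i-1}+a_{i+1})/a_i}\le\prod_i q^{-\delta_i}\,q^{-g\delta_i/a_i}.
\]

If $Z_i$ has rank $\rho$, then $\sum_kc_{ik}^2\le a_i(a_i-\rho)$, and so $\delta_i\ge a_i\rho/2$. If $\rho=1$, then $\delta_i=a_i-1$. By Lemma \ref{Lnil} and $a_i\geq g$,
\[
\sum_{Z_i\ne0}q^{-\delta_i}\,q^{-g\delta_i/a_i}\le a_iq^{1-g}+\sum_{\rho\ge2}(a_iq^{-g/2})^\rho\le 2a_i^2q^{1-g}.
\]
The expected number of nonzero $Z$ is thus at most
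\[
\prod_i(1+2a_i^2q^{1-g})-1\le\exp(2n^2q^{1-g})-1\le4n^2q^{1-g}.\qedhere
\]
\end{proof}

\subsection{One step reaches a false equilibrium}
\begin{proof}[Proof of Theorem \ref{T1}]
Take $a=(b,n-2b,b)$, so that $N=I+\fn$ and $\fn=\fg_1\oplus\fg_2$. Put $g=\min(n-3b,\,4b-n)$. Then $g\ge n/7-2\ge1$, and Lemma \ref{Lkac} applies. Let $\mu$ be the uniform distribution on $\fn$.

For $Y\in\fn$, let $u=\dim\coker Y_1$ and $v=\dim\ker Y_2$. The map $W\mapsto[Y,W]$ from $\fn$ to $\fg_2$ is given by $Y_1W_2-W_1Y_2$. Its cokernel is $\Hom(\ker Y_2,\coker Y_1)$. Hence
\begin{equation}\label{Ecent}
|C(Y)\cap\fn|=|\fg_1|\,q^{uv}.
\end{equation}
Define
\[
T=\{Y\in\fn:\ u=v=0,\ C(Y)\subseteq\fn\}.
\]
This is a union of conjugacy classes, and $|C(Y)|=|\fg_1|$ on $T$.

A uniform $b\times(n-2b)$ matrix has rank $b-u$ with probability at most $4q^{-u(u+g)}$. This follows from a union bound over the at most $4q^{u(b-u)}$ possible left kernels. Together with Lemma \ref{Lkac}, it gives
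\begin{align}
\frac1{|\fn|}\sum_{Y\in\fn\setminus T}q^{2uv}
&\le4n^2q^{1-g}+16\sum_{(u,v)\ne(0,0)}q^{-(u-v)^2-g(u+v)}\notag\\
&\le4n^2q^{1-g}+96q^{-g}\le\frac\eta2.\label{Ebad}
\end{align}
In particular $\mu(T)\ge1-\eta/2$.

On the other hand, $T$ has very little stationary mass. Direct calculation gives
\[
d(a)=\frac{n^2}{14}+\frac n2-7\Big(b-\frac{2n}7\Big)^2 .
\]
So \eqref{Emass} and Lemma \ref{Lbal} yield
\begin{equation}\label{Esmall}
\pi(T)\le q^{d(a)-\nu(n)}\le q^{1-n^2/84}\le\eta/2.
\end{equation}
Thus $\|\mu-\pi\|\geq\mu(T)-\pi(T)\ge1-\eta$.

Now let $X,X'\in\fn$. The elements of $\fn$ that commute with both form the kernel of a linear map $\fn\to\fg_2\oplus\fg_2$. There are at least $|\fn|/|\fg_2|^2=|\fg_1|^2/|\fn|$ of them. Let $B(X,X')$ be the number of them outside $T$. If $X\in T$, each path $X\to Y\to X'$ with $Y\in T$ has probability $|\fg_1|^{-2}$. Therefore
\[
K(X,X')\ge\frac1{|\fn|}-\frac{B(X,X')}{|\fg_1|^2},
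\qquad
\|K_X-\mu\|\le\sum_{X'\in\fn}\frac{B(X,X')}{|\fg_1|^2}.
\]
The sum of $B(X,X')$ over all pairs equals $\sum_{Y\in\fn\setminus T}|C(Y)\cap\fn|^2$. By \eqref{Ecent} and \eqref{Ebad},
\begin{equation}\label{Eone}
\sum_X\mu(X)\,\|K_X-\mu\|\le\mu(T^c)+\frac\eta2\le\eta .
\end{equation}

For $0\le j\le l$, let $L_j$ be the law of a sequence $(x_0,\dots,x_l)$ in which $x_0,\dots,x_j$ are independent with law $\mu$ and the later terms follow $K$. By \eqref{Eone}, $\|L_j-L_{j+1}\|\le\eta$. Hence $\|L_0-L_l\|\le l\eta$, which completes the proof of (c).

It follows that $\sum_x\mu(x)K^l(x,T)\ge1-\eta/2-l\eta$. With \eqref{Esmall}, this gives (a).

Finally, $K=P^2$ has gap at most $1$, so in (b) we may assume $\eta\le1/2$. The case $l=1$ of the last bound gives $\phi_K(T)\le\frac32\eta/(1-\eta/2)$. By Lemma \ref{Lbottle}, the gap is at most $\frac32\eta/(1-\eta/2)^2\le3\eta$.
\end{proof}

\section{A family of traps}\label{S4}
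This section constructs traps with any number of blocks. Let $r\ge3$ and $g\ge1$. Call a shape \emph{$g$-admissible} if
\begin{enumerate}
\item[(i)] $a_1<\dots<a_p>\dots>a_r$ for some index $p$;
\item[(ii)] any two of the numbers $0,a_1,\dots,a_r$ differ by at least $g$;
\item[(iii)] $a_{i-1}+a_{i+1}-a_i\ge g$ for $1\le i\le r$.
\end{enumerate}
Condition (iii) forces $1<p<r$. Call $\bar X\in\fg_1$ \emph{generic} if every product
\[
X_iX_{i+1}\cdots X_{j-1}:V_j\to V_i\qquad(i<j)
\]
has full rank $\min(a_i,a_j)$. This condition describes Richardson's dense orbit in $\fn$ \cite{Ric}, although we do not use that fact. Put
\[
T_a=\{X\in\fn:\ \bar X\text{ is generic and }C(X)\subseteq\fn\}.
\]

\begin{theorem}\label{Ttrap}
For each $r$ there is a constant $D=D(r)$ with the following property. Let $a$ be a $g$-admissible shape with $r$ parts, and suppose that $\theta=n^Dq^{1-g}<1$. Then:
\begin{enumerate}
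\item[(a)] $T_a$ is a union of conjugacy classes, $|C(X)|=|\fg_1|$ for all $X\in T_a$, and $|T_a|\ge(1-\theta)|\fn|$.
\item[(b)] $\phi_P(T_a)\le\theta$.
\item[(c)] The sets $T_a$ for different admissible shapes are disjoint.
\end{enumerate}
\end{theorem}

Lemma \ref{Lkac} keeps the chain in $\fn$ for one half step. The new work is to show that the next state is again generic. Throughout this section $a$ is $g$-admissible.

\subsection{Strings}
We use the graded Jordan form, which is the simplest case of Gabriel's theorem \cite{Gab}. For $\bar X\in\fg_1$, the space $\F^n$ has a basis made up of \emph{strings}
\[
e_\beta\mapsto e_{\beta-1}\mapsto\dots\mapsto e_\alpha\mapsto0,\qquad e_i\in V_i,
\]
where the arrows show the action of $\bar X$. The interval $[\alpha,\beta]$ is the \emph{type} of the string. The multiset of types determines $\bar X$ up to conjugation by $\prod_iGL(V_i)$.

Consider two strings, of types $[\alpha,\beta]$ and $[\alpha',\beta']$. A map from the span of the first to the span of the second that commutes with $\bar X$ is determined by the image of $e_\beta$. There is a nonzero such map raising indices by $s$ exactly when
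\begin{equation}\label{Ehom}
\alpha+s\le\alpha'\le\beta+s\le\beta'.
\end{equation}
It is then a multiple of $e_i\mapsto e'_{i+s}$, where $e'_j=0$ for $j<\alpha'$.

Let $h_s=h_s(\bar X)$ be the dimension of the space of elements of $\fg_{-s}$ that commute with $\bar X$. The trace pairs $\fg_s$ perfectly with $\fg_{-s}$, and $\operatorname{tr}([\bar X,W]\xi)=\operatorname{tr}(W[\xi,\bar X])$. It follows that
\begin{equation}\label{Edual}
[\bar X,\fg_{s-1}]\text{ has codimension }h_s\text{ in }\fg_s .
\end{equation}

Call $\bar X$ \emph{centered} if each block $X_i$ has full rank. That is, $X_i$ is surjective for $i<p$ and injective for $i\ge p$. Every type then contains $p$. For $1\le\alpha\le p$, exactly $a_\alpha-a_{\alpha-1}\ge g$ strings have left endpoint $\alpha$.

Call an ordered pair of strings a \emph{crossing} if $\alpha<\alpha'$ and $\beta<\beta'$. For centered $\bar X$ and $s\ge1$, the middle inequality in \eqref{Ehom} is automatic. So
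\begin{equation}\label{Ecross}
h_s=\#\{\text{crossings with }\alpha'-\alpha\ge s\text{ and }\beta'-\beta\ge s\}.
\end{equation}

\begin{lemma}\label{Lstrings}
Let $\bar X$ be centered.
\begin{enumerate}
\item[(a)] If $\bar X$ is generic, then $h_s=0$ for all $s\ge1$. The types that occur form a chain $\{p\}=J_1\subset J_2\subset\dots\subset J_r$ with $|J_k|=k$, and each occurs at least $g$ times.
\item[(b)] If $\bar X$ is not generic, then $h_1-h_2\ge g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The product $V_j\to V_i$ has full rank automatically unless $i<p<j$. In that case its cokernel has one dimension for each string with $\alpha\le i$ and $\beta<j$. Its kernel has one dimension for each string with $\alpha>i$ and $\beta\ge j$. A string of the first kind and a string of the second kind form a crossing, and every crossing arises in this way for some $i,j$.

So $\bar X$ is generic exactly when there are no crossings. The types are then nested, and must be the sets $\{i:a_i\ge\tau\}$ for $\tau=1,\dots,a_p$. With (ii) and \eqref{Ecross}, this proves (a).

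Suppose $\bar X$ is not generic. Some product has nonzero kernel and nonzero cokernel, and their dimensions differ by $|a_i-a_j|\ge g$. So there are at least $g$ crossings. By \eqref{Ecross}, it suffices to find $g$ crossings with $\alpha'-\alpha=1$. If all crossings are of this kind, we are done.

Otherwise choose a crossing $(\sigma,\sigma')$ with $\alpha'-\alpha\ge2$ and with this difference as small as possible. There are at least $g$ strings $\sigma''$ whose type has the form $[\alpha+1,\beta'']$. If $\beta''>\beta$, then $(\sigma,\sigma'')$ is a crossing of the required kind. If $\beta''\le\beta$, then $(\sigma'',\sigma')$ is a crossing, and by minimality it is of the required kind. Different strings $\sigma''$ give different crossings.
\end{proof}

\begin{lemma}\label{Ldense}
A uniform element of $\fg_1$ is generic with probability at least $1-r^2q^{-g}$.
\end{lemma}
\begin{proof}
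Suppose $i<j$, $a_j<a_i$, and the product $V_j\to V_i$ is not injective. Then there are $v\in V_j$ and $i\le k<j$ with $\bar X^{j-k-1}v\ne0$ and $\bar X^{j-k}v=0$. By (i) and (ii), $a_k\ge a_j+g$. For such a pair $k,j$, the expected number of these vectors is at most $q^{a_j-a_k}\le q^{-g}$. The products that should be surjective are handled by transposing. Now sum over pairs of indices.
\end{proof}

\subsection{Genericity persists}
Put $A(\bar X)=\{\bar Y\in\fg_1:[\bar X,\bar Y]=0\}$. By \eqref{Edual},
\begin{equation}\label{EA}
|A(\bar X)|=q^{h_2(\bar X)}\,|\fg_1|/|\fg_2|.
\end{equation}

\begin{lemma}\label{Lpersist}
Suppose $r^2q^{-g}\le1/2$. Let $\bar X$ be uniform among the generic elements of $\fg_1$, and let $\bar Y$ be uniform on $A(\bar X)$. Then
\[
\PP(\bar Y\text{ is not generic})\le\big(2^{r+1}+2(4n+4)^{r^2}\big)q^{-g}.
\]
\end{lemma}
\begin{proof}
We first bound the chance that $\bar Y$ is not centered. Fix $\bar X$ and a basis of strings for it. For nonzero $v\in V_{p+1}$, say that a string \emph{supports} $v$ if $v$ has a nonzero coordinate on it. Let $\Sigma(v)$ be the set of types $[\alpha',\beta']$ among $J_1,\dots,J_r$ for which some supporting string has $\alpha\le\alpha'$ and $\beta\le\beta'$.

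For a set $\Sigma$ of types, let $m(\Sigma)$ be the number of strings with type in $\Sigma$. The types of the supporting strings belong to $\Sigma(v)$. So at most $q^{m(\Sigma)}$ vectors have $\Sigma(v)=\Sigma$.

A supporting string has $\beta\ge p+1$, so $J_1\notin\Sigma(v)$. Let $k\ge2$ be least with $J_k\in\Sigma(v)$. The interval $J_{k-1}$ is obtained from $J_k$ by removing one endpoint. Hence, for each type $[\alpha',\beta']$ in $\Sigma(v)\cup\{J_{k-1}\}$, some supporting string satisfies
\[
\alpha-1\le\alpha'\le p\le\beta-1\le\beta'.
\]
This is \eqref{Ehom} with $s=-1$. For any string of type $[\alpha',\beta']$, extend the corresponding map by zero on the other strings. The result is an element of $A(\bar X)$ that sends $v$ to a nonzero multiple of $e_p'$. Therefore
\[
\dim A(\bar X)v\ge m(\Sigma(v))+g .
\]
The vector $\bar Yv$ is uniform on $A(\bar X)v$. Summing $\PP(\bar Yv=0)$ over $v\neq 0$ shows that $Y_p$ fails to be injective with probability at most $2^rq^{-g}$.

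If $Y_p$ is injective, then so is $Y_i$ for $i>p$, because
\[
X_p\cdots X_{i-1}Y_i=Y_pX_{p+1}\cdots X_i .
\]
Transposing and reversing the order of the blocks gives the same bound for the surjectivity of $Y_1,\dots,Y_{p-1}$. So $\bar Y$ is centered except with probability at most $2^{r+1}q^{-g}$.

It remains to treat $\bar Y$ that are centered but not generic. Here we count commuting pairs by choosing $\bar Y$ first. Fix its multiset of types, for which there are at most $(n+1)^{r^2}$ choices, and write $h_s=h_s(\bar Y)$. The elements of $\fg_0$ commuting with $\bar Y$ form an algebra of dimension $h_0$. Modulo its radical this algebra is a product of matrix algebras, one for each type that occurs. So it has at least $4^{-r^2}q^{h_0}$ units. By \eqref{Edual}, $\dim\fg_0-h_0=\dim\fg_1-h_1$. The number of $\bar Y$ with the given types is the size of an orbit, and is therefore at most
\[
4^{r^2}|\fg_0|\,q^{-h_0}=4^{r^2}|\fg_1|\,q^{-h_1}.
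\]
By \eqref{EA}, they belong to at most $4^{r^2}q^{h_2-h_1}|\fg_1|^2/|\fg_2|$ commuting pairs. Lemma \ref{Lstrings}(b) gives $h_2-h_1\le-g$.

On the other hand, $(\bar X,\bar Y)$ is uniform on the commuting pairs with $\bar X$ generic. By \eqref{EA} and Lemma \ref{Ldense}, there are at least $\frac12|\fg_1|^2/|\fg_2|$ of those. Dividing, and summing over the multisets of types, gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ttrap}]
Since $n\ge3$, factors depending only on $r$ can be absorbed into $n^D$. By taking $D$ large, we may assume that every error term below is at most $1/2$.

Let $R$ be the set of $X\in\fn$ with $\bar X$ generic. Write $\fg_{\ge s}=\fg_s\oplus\fg_{s+1}\oplus\cdots$. For $X\in R$, Lemma \ref{Lstrings}(a) and \eqref{Edual} give $[\bar X,\fg_s]=\fg_{s+1}$ for all $s\ge1$. Downward induction on $s$ then gives $[X,\fg_{\ge s}]=\fg_{\ge s+1}$. The case $s=1$ shows that
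\begin{equation}\label{Econst}
|C(X)\cap\fn|=|\fg_1| .
\end{equation}
If $\bar Y\in A(\bar X)$, then $[X,\bar Y]\in\fg_{\ge3}=[X,\fg_{\ge2}]$. So $\bar Y$ can be corrected by an element of $\fg_{\geq 2}$ to commute with $X$. In other words,
\begin{equation}\label{Elift}
Y\mapsto\bar Y\text{ maps }C(X)\cap\fn\text{ onto }A(\bar X).
\end{equation}

Conjugation preserves the ranks of the products of blocks, so $T_a$ is a union of classes. Part (a) now follows from \eqref{Econst} and Lemmas \ref{Lkac} and \ref{Ldense}.

For (b), let $X$ be uniform on $R$ and let $Y$ be uniform on $C(X)\cap\fn$. Put
\[
\theta_1=\PP(Y\notin R),\qquad \theta_2=\PP(X\notin T_a).
\]
By \eqref{Elift}, Lemma \ref{Lpersist} bounds $\theta_1$. Lemmas \ref{Lkac} and \ref{Ldense} give $\theta_2\le8n^2q^{1-g}$. By \eqref{Econst}, all commuting pairs in $R\times R$ have the same probability. Interchanging $X$ and $Y$ therefore shows that $\PP(Y\in R\setminus T_a)\le\theta_2$. Given $X\in T_a$, the move from $X$ to $Y$ is a step of $P$. So
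\[
\phi_P(T_a)\le\frac{\theta_1+\theta_2}{1-\theta_2}\le\theta .
\]

For (c), let $X\in T_a$. We claim that for each nonzero $v\in V_j$ with $j\ge2$, some $\bar Y\in A(\bar X)$ has $\bar Yv\ne0$. If $\bar Xv\ne0$, take $\bar Y=\bar X$. Otherwise $v$ has a nonzero coordinate on a string of type $[j,\beta]$. There is also a string of type $[j-1,\beta']$, and $\beta'\ge\beta$ since the types are nested. The map given by \eqref{Ehom} with $s=-1$ proves the claim.

Put $F_i=V_1\oplus\dots\oplus V_i$ and $F_0=0$. Apply the claim to the highest nonzero component of a vector, and use \eqref{Elift} and $C(X)\subseteq\fn$. This gives
\[
F_i=\{v\in\F^n:\ Yv\in F_{i-1}\text{ for all }Y\in C(X)\}\qquad(i\ge1).
\]
So $X$ determines the spaces $F_i$, and hence the shape $a$.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{S5}
The two theorems use opposite ends of the family. Balanced shapes give traps containing very many classes. Shapes with many small blocks give traps that are comparatively easy to enter from the identity. In both proofs $r$ is fixed and $g$ is proportional to $n$. So $\theta\le q^{-g/2}$ for large $n$, uniformly in $q$. We may assume $\eps<1$.

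\begin{proof}[Proof of Theorem \ref{T2}]
Let $g=\lceil\eps n/40\rceil$. Consider the balanced shapes whose first part $t$ satisfies
\[
g+4\le t\le\frac n6-g-4,\qquad\Big|2t-\frac n6\Big|\ge g+4 .
\]
Put $t'=\min(t,n/6-t)$. When $0$ and the five entries of \eqref{Eline} are sorted, the successive differences are
\[
t',\quad \frac n6-2t',\quad 2t',\quad \frac n6-2t',\quad t'.
\]
All of these are at least $g+4$. The sequence \eqref{Eline} also has its peak at $p=3$, and satisfies $a_{i-1}+a_{i+1}-a_i=n/6$ for every $i$. The actual parts are within $2$ of these entries. So for large $n$ all these shapes are $g$-admissible. Their number is
\[
M\ge\frac6{\gcd(n,6)}\Big(\frac n6-3g-O(1)\Big)\ge\Big(1-\frac\eps2\Big)\frac n{\gcd(n,6)} .
\]

By Theorem \ref{Ttrap}, \eqref{Emass} and Lemma \ref{Lbal}, the corresponding sets $T_a$ are disjoint. Each contains between $(1-\theta)q^{\nu(n)}$ and $q^{\nu(n)}$ classes, all of the same size. In particular, for large $n$,
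\[
\pi(T_a)\le\frac1{(1-\theta)M}\le\frac\eps2 .
\]

Let $L=\lfloor q^{g/4}\rfloor$. By Lemma \ref{Lbottle}, the chain started uniformly on $T_a$ leaves it within $2L$ half steps with probability at most $2L\theta\le2q^{-g/4}$. By Markov's inequality, this probability exceeds $\eps/2$ for at most a fraction $4q^{-g/4}/\eps$ of the starting classes in $T_a$. From the other classes, for all $l\le L$,
\[
\|K_x^l-\pi\|\ge K^l(x,T_a)-\pi(T_a)\ge1-\eps .
\]
Summing over the $M$ shapes proves the theorem with $c=\eps/160$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $r\ge\max(40,5/\eps)$, and put
\[
g=\Big\lfloor\frac n{4r^2}\Big\rfloor,\qquad b=\Big\lfloor\frac{n-g\binom r2}{r}\Big\rfloor .
\]
Start from the sequence $(b,\ b+(r-1)g,\ b+(r-2)g,\ \dots,\ b+g)$. Add fewer than $r$ units to its second entry to make the sum $n$. For large $n$ every part of the resulting shape $a$ lies between $3n/(4r)$ and $5n/(4r)$. It follows that $a$ is $g$-admissible, and that
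\[
\dim\fu_0\le n^2/r,\qquad d(a)\le2n^2/r .
\]

The first half step from the identity is uniform on $\fu$. It lands in $T_a$ with probability $|T_a|/|\fu|\ge\frac12q^{-n^2/r}$, and is then uniform on $T_a$. For $1\le l\le q^{g/4}$, the chain stays there for $2l-1$ more half steps with probability at least $1-2l\theta\ge1/2$. Hence
\[
K^l(I,T_a)\ge\tfrac14q^{-n^2/r}.
\]
By \eqref{Emass}, $z\ge q^{n^2/12}$ and $r\ge40$, for large $n$ we have
\[
\pi(T_a)\le q^{2n^2/r}/z\le\tfrac18q^{-n^2/r}.
\]
Therefore $\|K_I^l-\pi\|\ge\frac18q^{-n^2/r}$, and \eqref{Echi} gives $\chi_I^2(l)\ge\frac1{64}zq^{-4n^2/r}$. Since $4/r<\eps$, the theorem follows.
\end{proof}

\section{A pattern group with no good starting state}\label{S6}
For the group of Theorem \ref{T4}, the traps fill the whole state space, because a difference of ranks is almost conserved from every state. In this section $a=(3m+1,m,3m)$ and $G=I+\fn$. The symbols $P$, $K$ and $\pi$ refer to $G$.

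\begin{proof}[Proof of Theorem \ref{T4}]
Fix any $X\in\fn$. Put $i=\rank X_1$, $j=\rank X_2$ and $\Delta(X)=i-j$. Let $Y$ be the result of a half step from $X$. Then $(Y_1,Y_2)$ is a uniform solution of $X_1Y_2=Y_1X_2$. Call this common product $Z$, and set
\[
B_1=\begin{pmatrix}X_1&-Y_1\end{pmatrix},\qquad B_2=\begin{pmatrix}Y_2\\X_2\end{pmatrix}.
\]
The commutation condition reads $B_1B_2=0$.

The map $Y_1$ sends $\im X_2$ onto $\im Z\subseteq\im X_1$. On a complement $W$ of $\im X_2$ in $V_2$, it is unconstrained and hence uniform. The induced map $W\to V_1/\im X_1$ fails to be injective with probability at most $q^{(m-j)-(3m+1-i)}\le q^{-m}$. When it is injective,
\[
\rank Y_1=\rank Z+m-j,\qquad\rank B_1=m+\Delta(X).
\]
By the transposed argument, except with probability at most $q^{-m}$,
\[
\rank Y_2=\rank Z+m-i,\qquad\rank B_2=m-\Delta(X).
\]
When both hold, $\Delta(Y)=\Delta(X)$. So from any start, $\Delta$ is unchanged after $l$ full steps with probability at least $1-4lq^{-m}$.

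It remains to show that no value of $\Delta$ has stationary probability above $\frac12+O(q^{-m})$. We may assume $q^{-m}\le1/4$. If $X$ has law $\pi$, then $(X,Y)$ is a uniform commuting pair, and $(B_1,B_2)$ is a uniform solution of $B_1B_2=0$. For $|k|\le m$, let $E_k$ be the event that $B_1$ and $B_2$ have ranks $m+k$ and $m-k$. By the preceding paragraph,
\[
\pi(\Delta=k)\le\PP(E_k)+2q^{-m}.
\]

A solution in $E_k$ consists of a subspace $H=\ker B_1=\im B_2$ of dimension $m-k$ in $\F^{2m}$, an injection $\F^{2m}/H\to V_1$, and a surjection $V_3\to H$. The number of these lies between $(1-2q^{-m})q^{6m^2+m}w_k$ and $q^{6m^2+m}w_k$, where
\[
w_k=q^k\binom{2m}{m+k}_q,\qquad\frac{w_{k+1}}{w_k}=\frac{q(q^{m-k}-1)}{q^{m+k+1}-1}.
\]
Here $\binom{\cdot}{\cdot}_q$ is the Gaussian binomial coefficient. The ratio exceeds $1$ for $k<0$ and is less than $1$ for $k\ge0$. So $w_0$ is the largest weight, while $w_1\ge(1-q^{-m})w_0$. For every $k$, therefore,
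\[
\PP(E_k)\le\frac{w_0}{(1-2q^{-m})(w_0+w_1)}\le\frac12+O(q^{-m}).\qedhere
\]
\end{proof}

\begin{remark}
The bounds for $U_n(q)$ say nothing when $q=2,3$ and $n\le40$, so they do not conflict with the computations reported in \cite{DZ2,DLR}. They show that the speed observed there does not reflect a polynomial mixing time.
\end{remark}

\begin{remark}
We have no matching upper bound. Since $K(x,I)\ge1/|U_n(q)|$ for all $x$, the mixing time is $O(q^{n(n-1)/2})$. We expect the truth to be $q^{\Theta(n)}$. We also expect that the chain started at the identity needs exponential time to reach total variation distance $1/4$, but Theorem \ref{T3} falls short of this.
\end{remark}

\end{document}
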